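\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\II}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}

\title{Partial symmetry, finite presentations\\ and the Boone--Higman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Boone--Higman theorem for inverse semigroups: a finitely generated inverse semigroup has soluble word problem if and only if it embeds in a finitely presented congruence-free inverse monoid. The finite presentation can even be taken to be a monoid presentation. The main tool is the description of a factorizable inverse monoid by its units, its atoms and finitely many orbits of relations among them. A by-product is a finitely presented bisimple monoid containing every recursively presented semigroup, which answers two questions of Maltcev.
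\end{abstract}

\section*{Introduction}

A finite set of rules to which nothing new can be added decides every question put to it. In algebra this is an observation of Kuznetsov \cite{Kuz}: a finitely presented structure with no proper non-trivial quotients has soluble word problem, and so do its finitely generated substructures. Boone and Higman \cite{BH} asked whether every finitely generated group with soluble word problem arises in this way. Their conjecture, surveyed in \cite{BBMZ}, has recently been proved \cite{OAI}.

This paper settles the corresponding problem for \emph{partial} symmetry. We show (Theorem \ref{thm:main}) that every finitely generated inverse semigroup with soluble word problem embeds in a congruence-free inverse monoid that is finitely presented as a monoid. In particular, the commuting of all its idempotents follows from finitely many relations. This is a real constraint, since even free inverse semigroups are not finitely presented as semigroups \cite{Schein}. The proof does not use the theorem for groups.

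Earlier work gives one of the two properties at a time, or treats special classes. Byleen \cite{Byleen} embedded every countable semigroup in a two-generator congruence-free semigroup, and Belyaev \cite{Belyaev} proved a Higman embedding theorem for inverse semigroups. Birget \cite{Birget} introduced congruence-free monoids of Thompson type, for whose presentations see \cite{CELM}. Maltcev \cite{Maltcev} took up the Boone--Higman problem for semigroups and embedded every \emph{finite} semigroup in a finitely presented congruence-free monoid.

Our starting point is the method of Everitt and Fountain \cite{EF}, which builds on \cite{EEF}. They present a factorizable inverse monoid by relations for the units, dependence relations among the atoms, the action of the units on the atoms, and isotropy relations. The action then reduces these families to orbit representatives. They apply this to monoids that are already given. In \S\ref{sec:idem} we use it to \emph{construct} monoids. To any finite presentation $P$ we attach a monoid $K(P)$ in which the relations of $P$ hold only in the presence of a ``fuel'' atom. One orbit of dependence relations for each letter lets fuel spread, at a cost. A finite supply runs out, and so $K(P)$ has soluble word problem whatever $P$ may be. But when a certain central unit acts trivially the cost disappears, and all of $P$ is recovered.

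This deals with the circularity in the problem. A machine can impose the relations of a monoid, but it brings new generators that have to be controlled in their turn. In \S\ref{sec:universal} we put the given semigroup and \emph{all} the $K(P)$ into a single monoid $Q$ with soluble word problem. In \S\ref{sec:machine} we describe a machine listing the relations of $Q$ by a finite presentation $P$. Its generators are then already in $Q$, and in \S\ref{sec:presentation} two further generators and their inverses complete the construction.

Several devices are borrowed. The passage from $P$ to $K(P)$ is in the spirit of Rips \cite{Rips}, and our closure algorithm is a relative of Stephen's procedure \cite{Stephen}. The sparse sequence of \S\ref{sec:universal} comes from \cite{NN}, the recording of a machine's history from \cite{Bennett}, and the self-similar inverse monoid of \S\ref{sec:presentation} is of the kind studied in \cite{Nek}. As we understand it, an envelope containing a copy of its own auxiliary generators also plays a role in \cite{OAI}.

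Finally, Maltcev \cite{Maltcev} asks whether every finitely presented semigroup embeds in a finitely presented bisimple monoid, or at least in a finitely presented regular one. A simpler self-embedding answers both questions in \S\ref{sec:bisimple}.

\section{Inverse monoids}\label{sec:inverse}

We first fix notation; the standard reference is \cite{Lawson}. Maps act on the left. The monoid of partial permutations of a set $Y$ is $\II_Y$, and the \emph{rank} of a partial permutation is the size of its domain. An inverse monoid acts faithfully on itself by the Wagner--Preston representation, in which $l$ sends $x$ to $lx$ whenever $l^{-1}lx=x$. A monoid is \emph{congruence-free} if its only congruences are equality and the universal relation. For an alphabet $C$ we write $C^\pm$ for $C$ together with formal inverses.

Let $Q$ be an inverse monoid with zero and $X$ a set. The $X\times X$ matrices over $Q$ with at most one non-zero entry in each row and column form an inverse monoid $Q\wr X$. We write $fx=x'\cdot q$ if $f$ has the entry $q$ in row $x'$ and column $x$, and call $q$ the \emph{label}. We write $fx=0$ if column $x$ is zero. Thus $f'x=x'\cdot q'$ and $fx'=x''\cdot q$ give $ff'x=x''\cdot qq'$.

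\begin{theorem}\label{thm:main}
For a finitely generated inverse semigroup $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has soluble word problem;
\item $M$ embeds in a congruence-free inverse monoid that is finitely presented as an inverse monoid;
\item $M$ embeds in a congruence-free inverse monoid that is finitely presented as a monoid.
\end{enumerate}
\end{theorem}

Clearly (3) implies (2). That (2) implies (1) is Kuznetsov's argument. In a finitely presented inverse monoid, equality of words is recursively enumerable. If the monoid is congruence-free and non-trivial, then $u\ne v$ exactly when the extra relation $u=v$ makes every generator equal to $1$, and this is recursively enumerable too. Sections \ref{sec:idem}--\ref{sec:presentation} show that (1) implies (3).

\section{Idempotents}\label{sec:idem}

\subsection{Generalities}

Let a group $G$ act on a set $\cA$, whose elements we call \emph{atoms}. A finite subset $\ve\subseteq\cA$ is identified with the product of its elements. A \emph{rule} is a pair $(\ve,\delta)$ with $\delta\in\cA$, or a pair $(\ve,h)$ with $h\in G$. Given a set of rules, consider the monoid generated by $G$ and $\cA$ with the following relations, modelled on those of \cite[\S3]{EF}:
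\begin{align*}
&\text{the multiplication table of }G,&&\text{(Units)}\\
&\delta^2=\delta,\quad \delta\delta'=\delta'\delta\quad(\delta,\delta'\in\cA),&&\text{(Idem)}\\
&g\delta g^{-1}=g\cdot\delta\quad(g\in G,\ \delta\in\cA),&&\text{(Act)}\\
&\ve\delta=\ve\quad\text{for each rule }(\ve,\delta),&&\text{(Dep)}\\
&\ve h=\ve\quad\text{for each rule }(\ve,h).&&\text{(Iso)}
\end{align*}
It is a quotient of the semidirect product of a semilattice by $G$. It is therefore an inverse monoid, and each element has the form $\ve g$. Note that $\ve h=\ve$ is equivalent to $h\ve=\ve$.

Let $H\le G$ and let $\cD\subseteq\cA$ be $H$-invariant. Call $(H,\cD)$ \emph{closed} if, whenever $g\in G$ and $g\cdot\ve\subseteq\cD$, we have $g\cdot\delta\in\cD$ for each rule $(\ve,\delta)$, and $ghg^{-1}\in H$ for each rule $(\ve,h)$. Intersections of closed pairs are closed. So for each finite $\ve\subseteq\cA$ there is a least closed pair $\cl(\ve)=(H,\cD)$ with $\ve\subseteq\cD$.

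\begin{lemma}\label{lem:closure}
We have $\ve g=\ve'g'$ if and only if $\cl(\ve)=\cl(\ve')=(H,\cD)$ and $g'g^{-1}\in H$.
\end{lemma}

\begin{proof}
The subgroup $\{h\mid \ve h=\ve\}$ and the set $\{\delta\mid\ve\delta=\ve\}$ form a closed pair, as one sees by conjugating (Dep) and (Iso). This pair contains $\cl(\ve)$. If the stated conditions hold, it follows that $\ve=\ve\ve'=\ve'$ and $\ve g'g^{-1}=\ve$, so that $\ve g=\ve'g'$.

Conversely, let $(H,\cD)=\cl(\ve)$. Let $G$ act on $G/H$ by left multiplication, and let an atom $\delta$ act as the identity on $\{xH\mid x^{-1}\cdot\delta\in\cD\}$. All the relations hold, because the pair is closed. Suppose that $\ve g=\ve'g'$. Multiplying each side by its inverse gives $\ve=\ve'$ in the monoid. As $\ve$ is defined at the point $H$, so is $\ve'$, and hence $\ve'\subseteq\cD$. By symmetry the two closures agree. Finally $g'g^{-1}\ve=\ve$, so $g'g^{-1}$ fixes the point $H$.
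\end{proof}

\subsection{Presentations with fuel}

Let $P=(C,R)$ consist of a finite alphabet $C$ and a finite set $R$ of pairs of words over $C^\pm$. We apply the above to the following data.
\begin{description}
\item[(K1).] $G=F\times\langle z\rangle$, where $F$ is free on $\{\gamma_c\mid c\in C\}$ and $z$ has infinite order.
\item[(K2).] $\cA$ consists of an orbit $G\cdot a$ with trivial stabilizer, the \emph{fuel atoms}, and for each $c\in C$ an orbit $G\cdot e_c$ with stabilizer $\langle z\rangle$.
\item[(K3).] Put $c=\gamma_ce_c$ and $c^{-1}=e_c\gamma_c^{-1}$. Using (Act) to move units to the left, write each word $u$ over $C^\pm$ as $\gamma_u\ve_u$. Here $\gamma_u\in F$, and $\ve_u$ is a finite set of atoms, none of them fuel.
\item[(K4).] For each $c\in C^\pm$ there is the rule
$$\bigl(\{a,\,z\cdot a\}\cup\ve_c,\ \gamma_c^{-1}\cdot a\bigr).$$
For each $(u,v)\in R$ there are the rules $(\{a\}\cup\ve_u,\delta)$ for $\delta\in\ve_v$, the rules $(\{a\}\cup\ve_v,\delta)$ for $\delta\in\ve_u$, and the rule $(\{a\}\cup\ve_u,\gamma_u^{-1}\gamma_v)$.
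\end{description}
Let $K(P)$ be the inverse submonoid of the resulting monoid generated by $z$, $a$ and $C$. Write $f=azaz^{-1}$.

\begin{proposition}\label{prop:fuel}
\begin{enumerate}
\item In $K(P)$, for all $c\in C^\pm$ and $(u,v)\in R$,
\begin{equation}\label{eq:fuel}
z^{\pm1}c=cz^{\pm1},\qquad acf=cf,\qquad ua=va.
\end{equation}
\item The word problem of $K(P)$ is soluble, uniformly in $P$.
\item For each idempotent $e\in K(P)$ there is an $n$ with $ez^naz^{-n}\ne e$.
\item Any map from $C$ to an inverse monoid $N$ that satisfies $R$ extends to a monoid homomorphism $K(P)\to N$ sending $z$ and $a$ to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). The unit $z$ commutes with $\gamma_c$ and $e_c$. The first rule in (K4) gives $\gamma_c^{-1}a\gamma_c\,\ve_cf=\ve_cf$, that is, $acf=cf$. The others give $\ve_ua=\ve_va$ and $\gamma_v\ve_ua=\gamma_u\ve_ua$, whence $ua=va$.

(2). We compute $\cl(\ve)$. Choose $\lambda,n_0,n_1$ such that every fuel atom $\gamma z^n\cdot a$ in $\ve$ has $|\gamma|\le\lambda$ and $n_0\le n\le n_1$, where $|\gamma|$ is word length in $F$. Put
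$$\Delta=\{\gamma z^n\mid n_0\le n\le n_1,\ |\gamma|\le\lambda+n_1-n\},$$
a finite set. Start from $(H,\cD)=(1,\ve)$. Look for a $g\in\Delta$ and a rule $(\ve_0,\delta)$ or $(\ve_0,h)$, not yet used together, with $g\cdot\ve_0\subseteq\cD$. Add $g\cdot\delta$ to $\cD$, or adjoin $ghg^{-1}$ to $H$, and then replace $\cD$ by $H\cdot\cD$. Repeat for as long as possible.

At every stage $H$ is a finitely generated subgroup of $F$ and $\cD$ is a finite union of $H$-orbits. Membership in finitely generated subgroups of a free group is uniformly decidable, so each step is effective. There are only finitely many steps.

We claim that every fuel atom of $\cD$ stays in $H\Delta\cdot a$. New fuel arises only from the first rule in (K4), applied at some $g=\gamma z^n\in\Delta$. Its premise includes $gz\cdot a$, so by induction $\gamma=h\gamma'$ with $h\in H$ and $|\gamma'|\le\lambda+n_1-n-1$. The new atom is $h\gamma'\gamma_c^{-1}z^n\cdot a$, and $\gamma'\gamma_c^{-1}z^n\in\Delta$. This proves the claim.

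Now suppose that $g\cdot\ve_0\subseteq\cD$ at the end, for some rule and an arbitrary $g\in G$. Every rule has $a\in\ve_0$, so $g=hg'$ with $h\in H$ and $g'\in\Delta$. The rule has been applied at $g'$, and by $H$-invariance its conclusion holds at $g$ too. So the final pair is closed. Every step was forced, so it is $\cl(\ve)$.

Two closures $\cl(\ve)$ and $\cl(\ve')$ agree exactly when each of $\ve,\ve'$ lies in the closure of the other. Lemma \ref{lem:closure} now solves the word problem.

(3). Write $e=\ve$ and take $n>n_1$. By the claim, $z^n\cdot a$ is not in $\cl(\ve)$. Apply Lemma \ref{lem:closure}.

(4). Regard $N$ as a submonoid of some $\II_{Z_0}$. Choose $Z\supseteq Z_0$ so large that each partial permutation of $Z_0$ extends to a permutation of $Z$. Send $\gamma_c$ to such an extension of $c$, and send $e_c$, $a$ and $z$ to the identities on the domain of $c$, on $Z_0$ and on $Z$ respectively. The first rule in (K4) holds since $c$ takes its values in $Z_0$. The others hold since $u$ and $v$ agree on $Z_0$. The images of the generators of $K(P)$, and their inverses, all preserve $Z_0$. Restricting to $Z_0$ gives the homomorphism.
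\end{proof}

\section{A universal monoid of partial permutations}\label{sec:universal}

From now on $M$ is a finitely generated inverse semigroup with soluble word problem. Make an effective list $L_0,L_1,\ldots$ consisting of $M$ with an identity adjoined, the free monogenic inverse monoid, and the $K(P)$ for all finite $P$. By Proposition \ref{prop:fuel} and \cite{Munn}, their word problems are uniformly soluble.

Let $U$ be the disjoint union of the sets $L_j\times\N$. Let $L_j$ act on $L_j\times\N$ by the Wagner--Preston representation in the first coordinate, and be undefined on the rest of $U$. Thus every element of $L_j$ has infinite rank. Let $L\subseteq\II_U$ consist of the identity, all maps of rank at most one, and all elements of all the $L_j$. This is an inverse monoid in which products, inverses and equality are computable. Let $l_1,l_2,\ldots$ be an effective list of its elements, with each element occurring infinitely often.

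Put $Y=\Z\times U$. Let $\sigma$ be the shift $(i,u)\mapsto(i+1,u)$, let $\pi$ be the identity on $\{0\}\times U$, and define
$$d(i,u)=\begin{cases}(i,l_nu),&i=2^n,\ n\ge1,\\ (i,u),&\text{otherwise.}\end{cases}$$
Let $Q\subseteq\II_Y$ be the monoid generated by $B=\{\sigma,\pi,d\}^\pm$. Each $q\in Q$ has the form
\begin{equation}\label{eq:components}
q(i,u)=(i+m,q_iu)
\end{equation}
for some $m\in\Z$ and \emph{components} $q_i\in L$. For $l\in L$ write $[l]$ for the map acting as $l$ on $\{0\}\times U$ and undefined elsewhere.

\begin{proposition}\label{prop:Q}
The inverse monoid $Q$ has soluble word problem. It contains $[l]$ for all $l\in L$, and every partial permutation of $Y$ of rank at most one.
\end{proposition}

\begin{proof}
We have $[l_n]=\pi\sigma^{-2^n}d\sigma^{2^n}$. Multiplying on both sides by powers of $\sigma$ gives all maps of rank at most one.

Any word over $B$ can be rewritten as $\sigma^m$ times a product of factors $\sigma^{-r}d^{\pm1}\sigma^r$ and $\sigma^{-r}\pi\sigma^r$, and each of its components can be computed. A word involving $\pi$ has at most one non-zero component, in a known place. A word not involving $\pi$ has infinitely many components equal to the identity. So it remains to compare two words $w,w'$ not involving $\pi$. They must have the same $m$.

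For each $r$, the factors $\sigma^{-r}d^{\pm1}\sigma^r$ of $w$ spell a word $w^{(r)}$ in one letter and its inverse. This word is empty for all but finitely many $r$. Outside a computable finite set of indices $i$, at most one of the $r$ occurring in $w$ or $w'$ has $i+r$ of the form $2^n$. If there is none, then both components at $i$ are the identity. If there is one, then they are $w^{(r)}(l_n)$ and $w'^{(r)}(l_n)$. A free generator of the free monogenic inverse monoid occurs as $l_n$ for infinitely many $n$. So these components all agree exactly when $w^{(r)}=w'^{(r)}$ in that monoid for every $r$. This is decidable, and the finitely many remaining components are compared directly.
\end{proof}

In particular, $M$ and every $K(P)$ embed in $Q$ as semigroups, by $l\mapsto[l]$.

\section{A brief interlude on machines}\label{sec:machine}

We now describe a machine that lists the relations of $Q$. A \emph{push} on a stack adds a given symbol at the top. Its inverse, a \emph{pop}, removes that symbol, and is undefined if the symbol is not at the top.

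Take a non-deterministic Turing machine that guesses two words over $B$, printing them as it goes, and accepts if they are equal in $Q$. Store the two halves of its tape on two stacks, each above an end marker $\lambda_0$. Keep its state on top of the first stack, the initial state being put there by the first move, and let $\lambda_1$ be the accepting state.

This gives a finite alphabet $\Lambda$ and a finite set $\Theta$ of \emph{moves}. Each $h\in\Theta$ has a word $\theta_h$ in pushes and pops on the two stacks, and outputs $u_h,v_h\in B^*$. Call a sequence $\mathbf h=h_1\ldots h_n$ \emph{successful from} $(w,w')\in\Lambda^*\times\Lambda^*$ if $\theta_{h_n}\cdots\theta_{h_1}(w,w')$ is defined and has $\lambda_1$ on top of the first stack. Write $u_{\mathbf h}=u_{h_1}\ldots u_{h_n}$, and similarly $v_{\mathbf h}$. The machine never looks below its markers, so:
\begin{quote}
$(*)$ For any $w,w'$, the pairs $(u_{\mathbf h},v_{\mathbf h})$ with $\mathbf h$ successful from $(\lambda_0w,\lambda_0w')$ are exactly the pairs of words that are equal in $Q$.
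\end{quote}

Add a third stack, the \emph{history}, and put $X=\Theta^*\times\Lambda^*\times\Lambda^*$. Let $C$ be an alphabet naming the following elements of $Q\wr X$:
\begin{itemize}
\item the pushes $t_h$ on the history and $s_\lambda,s'_\lambda$ on the two work stacks, all with label $1$;
\item the zero $o$, and the identity $j$ on the set of triples with empty history;
\item for $b\in\{\sigma,\pi,d\}$, the element $\hat b:x\mapsto x\cdot b$;
\item the elements $p_1,p_2$ that send $x=(\mathbf h,w,w')$ to $x\cdot u_{\mathbf h}$ and $x\cdot v_{\mathbf h}$ respectively if $\mathbf h$ is successful from $(w,w')$, and to $0$ otherwise.
\end{itemize}
Extend the notation $\hat b$ to inverse letters and to words over $B$. Let $R$ be the following finite set of relations.
\begin{description}
\item[(M1).] For pushes $s,t$ on different stacks, $st=ts$ and $s^{-1}t=ts^{-1}$. For distinct pushes $s,t$ on the same stack, $s^{-1}t=o$. For every push, $s^{-1}s=1$.
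\item[(M2).] The letters $o$ and $\hat b$ $(b\in B)$ commute with all pushes, and $j$ commutes with the pushes on the work stacks. Also $jt_h=o$, $o^{-1}=o$ and $j^{-1}=j$.
\item[(M3).] For each move $h$,
$$p_1t_h=t_h\hat u_h\theta_h^{-1}p_1\theta_h,\qquad p_1^{-1}t_h=t_h\theta_h^{-1}p_1^{-1}\theta_h\hat u_h^{-1},$$
and similarly for $p_2$ with $v_h$. Also $p_i^{\pm1}j=s_{\lambda_1}s_{\lambda_1}^{-1}j$ for $i=1,2$.
\item[(M4).] $p_1s_{\lambda_0}s'_{\lambda_0}=p_2s_{\lambda_0}s'_{\lambda_0}$.
\end{description}
All of these hold in $Q\wr X$. The first two families are clear, (M3) is the definition of success by recursion on the history, and (M4) follows from $(*)$.

Put $K=K(P)$ for this $P=(C,R)$. It is one of the $L_j$. By Proposition \ref{prop:fuel}(4) there is a homomorphism $\psi:K\to Q\wr X$ that takes each letter to the element it names, and takes $z$ and $a$ to $1$. The elements of $L$ outside $K\cup\{1\}$ form an ideal $J$. So $\psi$ extends to a monoid homomorphism $L\to Q\wr X$ with $\psi(J)=0$.

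\section{A presentation for a congruence-free monoid}\label{sec:presentation}

\subsection{The monoid}

Let $\Sigma$ be the disjoint union of $Y$ and $\Z\times X$. For $q\in Q$ as in (\ref{eq:components}), put
$$q\,y=(qy)\cdot1\quad(y\in Y),\qquad q\,(i,x)=(i+m,x')\cdot q'\quad\text{if }\psi(q_i)x=x'\cdot q',$$
with value $0$ where $qy$ is undefined or $\psi(q_i)x=0$. This is a monoid homomorphism $Q\to Q\wr\Sigma$.

Fix $y_0\in Y$, and let $\Omega$ be the set of infinite sequences over $\Sigma$ that are eventually constant with value $y_0$. Let $Q$ act on $\Omega$ by partial maps: if $q\xi=\xi'\cdot q'$ then
$$q(\xi\omega)=\xi'\,q'(\omega),$$
and $q(\xi\omega)$ is undefined if $q\xi=0$ or $q'(\omega)$ is undefined. The recursion stops at the first letter from $Y$, where the label is $1$. Induction on the position of that letter shows that this is an action, and that idempotents act as partial identities. Hence $Q$ acts by partial permutations. The action is faithful since $q(y\omega)=(qy)\omega$.

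Identify each word over $\Sigma$ with the map $\Omega\to\Omega$ that adds it as a prefix. Let $k$ be the letter $y_0$, and let $T$ be the letter $(0,x_0)$, where $x_0\in X$ has all three stacks empty. Define $S$ to be the inverse submonoid of $\II_\Omega$ generated by $Q$, $k$ and $T$. It contains a copy of $M$.

\subsection{The presentation}

For each $c\in C\cup\{z,a\}$ fix a word over $B$ representing $[c]$. We denote this word by $c$ also, and its formal inverse by $c^{-1}$. For $y\in Y$ let $r_y\in Q$ be the rank one map $y_0\mapsto y$. Fix words $\nu$ and $0$ representing $r_{y_0}$ and the empty map.

\begin{theorem}\label{thm:presentation}
The inverse monoid $S$ is congruence-free. As a monoid it is presented by the generators $B\cup\{k,T\}^\pm$ and the following relations, together with their formal inverses:
\begin{align*}
&g0=0g=0\quad\text{for each generator }g,&&\text{(Zero)}\\
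&z^{\pm1}c=cz^{\pm1},\quad acf=cf\quad(c\in C^\pm),&&\text{(Fuel)}\\
&ua=va\quad((u,v)\in R),&&\text{(Machine)}\\
&k^{-1}k=T^{-1}T=1,\quad kk^{-1}=\nu,&&\text{(Prefix)}\\
&z^{\pm1}T=aT=jT=T,\quad oT=s^{-1}T=0\quad(s\text{ a push}),&&\text{(Seed1)}\\
&\hat bT=Tb\quad(b\in B).&&\text{(Seed2)}
\end{align*}
\end{theorem}

These finitely many relations hold in $S$. Indeed (Fuel) and (Machine) are the relations (\ref{eq:fuel}) in the copy of $K$ inside $Q$, and the others follow from the definition of the action. Let $\tilde S$ be the monoid that they present. There is an epimorphism $\tilde S\to S$, and formal inversion is an anti-automorphism of $\tilde S$. The next three lemmas are calculations in $\tilde S$.

For $x\in X$, let $T_x$ be $T$ multiplied on the left by the pushes that build $x$ from $x_0$. We write the history pushes leftmost and those on the second work stack rightmost.

\begin{lemma}\label{lem:run}
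For all $x\in X$ we have $z^{\pm1}T_x=aT_x=T_x$. For $c\in C^\pm$, the product $cT_x$ is $0$ or has the form $T_{x'}w$ with $w\in B^*$. Pushes and pops act on the $T_x$ as they do on $X$. If $x=(\mathbf h,w,w')$ with $\mathbf h$ successful from $(w,w')$, then $p_1T_x=T_xu_{\mathbf h}$ and $p_2T_x=T_xv_{\mathbf h}$.
\end{lemma}

\begin{proof}
Call $V\in\tilde S$ \emph{fuelled} if $z^{\pm1}V=aV=V$. Then $fV=V$, so (Fuel) shows that $cV$ is fuelled for each $c\in C^\pm$. As $T$ is fuelled, so is $wT$ for every word $w$ over $C^\pm$. For $(u,v)\in R$ and fuelled $V$ we have
$$uV=uaV=vaV=vV.$$
We may therefore apply (M1)--(M4) anywhere in a word over $C^\pm$ that is followed by $T$.

By (M2), (Seed1) and (Seed2) we get $oT_x=0$ and $\hat bT_x=T_xb$. Similarly $jT_x=T_x$ if the history is empty, and $jT_x=0$ otherwise. By (M1), pushes act as they should. A pop moves to the right until it meets a push on its own stack, where it cancels or produces $o$, or until it meets $T$, where it gives $0$.

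For $p_i^{\pm1}$ we use induction on the length of the history. If this is empty then
$$p_i^{\pm1}T_x=p_i^{\pm1}jT_x=s_{\lambda_1}s_{\lambda_1}^{-1}T_x,$$
which is $T_x$ or $0$ according as $\lambda_1$ is on top of the first work stack or not. Otherwise $T_x=t_hT_{x'}$ with $x'$ of shorter history, and (M3) reduces to the cases already treated. When $\mathbf h$ is successful this recursion produces the words $u_{\mathbf h}$ and $v_{\mathbf h}$.
\end{proof}

\begin{lemma}\label{lem:inherit}
Words over $B$ that are equal in $Q$ are equal in $\tilde S$.
\end{lemma}

\begin{proof}
Let $u=v$ in $Q$. By $(*)$ there is an $\mathbf h$, successful from $(\lambda_0,\lambda_0)$, with $u_{\mathbf h}=u$ and $v_{\mathbf h}=v$. Put $x=(\mathbf h,\lambda_0,\lambda_0)$. By (M1) and (M4) we have $p_1T_x=p_2T_x$, so $T_xu=T_xv$ by Lemma \ref{lem:run}. Multiply on the left by the pops that empty the stacks, and then by $T^{-1}$.
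\end{proof}

We can now regard $Q$ as a submonoid of $\tilde S$. For $\xi\in\Sigma$ define $T_\xi\in\tilde S$ by $T_y=r_yk$ and $T_{(i,x)}=\sigma^iT_x$. The image of $T_\xi$ in $S$ is the letter $\xi$. Note that $T_{y_0}=kk^{-1}k=k$.

\begin{lemma}\label{lem:letters}
Let $q\in Q$ and $\xi\in\Sigma$. Then $qT_\xi$ is $0$ or has the form $T_{\xi'}q'$ with $\xi'\in\Sigma$ and $q'\in Q$. Each of $k^{-1}T_\xi$ and $T^{-1}T_\xi$ is $0$ or $1$.
\end{lemma}

\begin{proof}
For $\xi=y$, the product $qr_y$ is $r_{qy}$ or $0$. Now let $\xi=(i,x)$. As $\pi a=a$ in $Q$ we have $\pi T_x=T_x$, and so
$$qT_\xi=q\sigma^i\pi T_x=\sigma^{i+m}[q_i]T_x.$$
If $q_i=1$ there is nothing to prove, and if $q_i\in K$ we apply Lemma \ref{lem:run} repeatedly.

Suppose that $q_i\in J$. We claim that $[q_i]z^naz^{-n}=0$ in $Q$ for some $n$. If the domain of $q_i$ misses $K\times\N$ then $n=0$ will do. Otherwise the domain is a single point $(l,n')$ with $l\in K$. The idempotent $z^naz^{-n}$ is defined at this point only if $ll^{-1}z^naz^{-n}=ll^{-1}$, and by Proposition \ref{prop:fuel}(3) this fails for some $n$. This proves the claim. Since $T_x$ is fuelled,
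$$[q_i]T_x=[q_i]z^naz^{-n}T_x=0.$$
This gives the first statement. It also shows that $qT_{(i,x)}=0$ whenever $q$ has rank one.

Next, $k^{-1}=k^{-1}\nu$, and by the above $\nu T_\xi=0$ unless $\xi=y_0$, in which case $k^{-1}T_\xi=1$. For $T^{-1}$, the product $T^{-1}T_y$ is the formal inverse of $k^{-1}r_y^{-1}T=0$. If $i\ne0$ then $T^{-1}T_{(i,x)}=T^{-1}\pi\sigma^i\pi T_x=0$. If $x\ne x_0$ then $T^{-1}T_x=0$, since $T^{-1}s=0$ for each push $s$. The remaining case is $T^{-1}T=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
Consider $0$ together with the elements $\alpha q\beta^{-1}$ of $\tilde S$, where $q\in Q$ and $\alpha,\beta$ are possibly empty products of the $T_\xi$. This set contains $1$, and it is closed under left multiplication by the generators. For $k$ and $T$ this is clear, and for $B$ it follows from Lemma \ref{lem:letters}. For $k^{-1}$ and $T^{-1}$ it follows from the same lemma, applied directly if $\alpha$ is non-empty, and applied to $q^{-1}k$ or $q^{-1}T$ and then inverted if $\alpha$ is empty. So the set is all of $\tilde S$.

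If $q$ has rank one then $q=r_y\nu r_{y'}^{-1}=T_yT_{y'}^{-1}$ for some $y,y'$, and these factors can be absorbed into $\alpha$ and $\beta$. Thus each non-zero element has the form $\alpha q\beta^{-1}$ with $q$ of rank at least two on $Y$. The image of such an element in $S$ is non-zero. Moreover $\beta$ is the longest common prefix of the sequences in its domain, and $\alpha$ is the longest common prefix of those in its range. The image therefore determines $\alpha$ and $\beta$, and then $q$. Hence $\tilde S\to S$ is an isomorphism.

Finally, suppose that a congruence identifies distinct elements $g,g'\in S$. We may assume that there is an $\omega\in\Omega$ at which $g$ is defined, while $g'$ is undefined or takes a different value. An element of $Q$, applied to a word containing a letter from $Y$, gives $0$ or another word. Since $\omega$ is eventually $y_0$, the normal form shows that for a long enough prefix $\beta$ of $\omega$, each of $g\beta$ and $g'\beta$ is $0$ or a word over $\Sigma$. By the choice of $\omega$, we have $g\beta=\alpha$ for a word $\alpha$, while $g'\beta$ is $0$ or a word $\alpha'\ne\alpha$. In the second case choose $\xi\in\Sigma$ so that neither of $\alpha\xi$ and $\alpha'\xi$ is a prefix of the other; in the first take any $\xi$. Then
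$$(\alpha\xi)^{-1}g\beta\xi=1,\qquad(\alpha\xi)^{-1}g'\beta\xi=0.$$
The congruence identifies $1$ with $0$, and so is universal.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remarks}
\begin{enumerate}
\item Finite generation of $M$ was used only to list its elements. The same construction embeds any countable inverse semigroup whose word problem is soluble with respect to an enumerated generating set.
\item As $S$ has soluble word problem, we also obtain the analogue for inverse semigroups of Clapham's theorem \cite{Clapham}: solubility of the word problem can be preserved in a finitely presented envelope.
\item The embedding is one of inverse semigroups. If $M$ has an identity, then its image is an idempotent of $S$ other than $1$.
\end{enumerate}
\end{remarks}

\section{Bisimple monoids}\label{sec:bisimple}

A monoid is \emph{bisimple} if all its elements are $\mathcal D$-related to $1$, and it is then regular. No decidability is required for this property, and a universal monoid can take the place of $Q$. The argument adapts the use of an ascending HNN extension of a universal group in \cite{BDM}, and its second step is an effective form of a theorem of Preston \cite{Preston}. We use one result without proof: every countably generated, recursively presented semigroup embeds in a finitely presented semigroup. This is Murskii's theorem \cite{Murskii}, combined with Evans' effective embedding in a two-generator semigroup \cite{Evans}.

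\begin{theorem}
There is a finitely presented bisimple monoid that contains every recursively presented semigroup.
\end{theorem}

\begin{proof}
A countable monoid $N$ acts faithfully on $N\times\N$ by left multiplication in the first coordinate, with every element having infinite image. We use this action twice.

First, the free product of all recursively presented monoids is recursively presented. So it embeds as a semigroup in a finitely presented monoid $N$, with its identity going to an idempotent $e$. Adjoin to $N$ generators $p,q$ with $qp=1$ and $pq=e$, and call the result $V$. These equations can be solved in maps of $N\times\N$, taking $p$ to be an injection onto the image of $e$. Hence $N$ embeds in $V$. The map $x\mapsto qxp$ is an injective monoid homomorphism $eNe\to V$. So the finitely presented monoid $V$ contains every recursively presented monoid as a submonoid with the same identity.

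Second, given a recursively presented monoid $N$, adjoin for each word $w$ generators $b_w,c_w,u_w,v_w$ with
$$c_wb_w=1,\qquad wu_w=b_w,\qquad b_wv_w=w.$$
These equations can be solved in maps of $N\times\N$, taking $b_w$ to be an injection onto the image of $w$. So $N$ embeds in the result, and each of its elements becomes $\mathcal D$-related to $1$. Iterating, and starting from $V$, we embed $V$ in a recursively presented bisimple monoid $H$.

By the first step $H$ embeds in $V$. This gives an injective monoid endomorphism $\varphi$ of $V$ whose image lies in a bisimple submonoid. Adjoin to $V$ a unit $t$ with $t^{-1}xt=\varphi(x)$ for each generator $x$. The result is finitely presented. It is the semidirect product of the direct limit of $V$ along $\varphi$ by $\Z$, and so it contains $V$. Each of its elements has the form $t^ixt^{-j}$ with $x\in V$. Such an element is $\mathcal D$-related to $t^{-1}xt=\varphi(x)$, and hence to $1$.
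\end{proof}

\end{document}
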